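\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{parskip,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=0ex,itemsep=0ex,parsep=0.4ex}
\setlist[enumerate]{label=\textup{(\alph*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\slack}{slack}
\DeclareMathOperator{\ecc}{ecc}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\bf Shortest Disjoint Paths in a Disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an undirected graph drawn in a disc without crossings, with $k$ pairs of terminals on the boundary. Colin de Verdi\`ere and Schrijver asked whether vertex-disjoint paths of minimum total length joining the pairs can be found in polynomial time. We prove that the problem is NP-hard when $k$ is part of the input, even for unit lengths and maximum degree $3$.

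We also determine which orderings of the terminals cause the hardness. The \defn{$r$-flower} consists of $r$ groups of $r$ nested pairs, placed side by side. If the pairs contain no $r$-flower, then the problem can be solved in time $n^{\OO(r)}$, for arbitrary non-negative lengths. Thus, on a class of orderings closed under deleting pairs, the problem is polynomial if the class omits some flower and is NP-hard otherwise.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic problem in routing is to join prescribed pairs of vertices by disjoint paths as cheaply as possible. Let $G$ be an undirected graph with non-negative edge lengths and distinct \defn{terminals} $s_1,t_1,\dots,s_k,t_k$. A \defn{linkage} is a set of $k$ vertex-disjoint paths, the $i$-th of which joins $s_i$ to $t_i$. Its \defn{length} is the sum of the lengths of the paths. In the \defn{one-face problem}, $G$ is drawn without crossings in a closed disc, the terminals lie on the boundary circle, and the task is to find a shortest linkage. Whether a linkage exists can be decided in polynomial time in this setting, for unbounded $k$ \cite{RS86}.

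In 2008, Colin de Verdi\`ere and Schrijver \cite{CS11} gave a polynomial-time algorithm for shortest linkages in plane graphs that have all the $s_i$ on one face and all the $t_i$ on another, where $k$ is part of the input. They asked whether the one-face problem can also be solved in polynomial time. Special cases and variants have been studied since; see \cite{BNZ15,CD25,DIKM18,KS10,KT22}.

Our first result is that the answer is no, unless $\mathrm{P}=\mathrm{NP}$. The \defn{pattern} of an instance is the cyclic order of its terminals together with their pairing. There is no linkage if two pairs alternate around the circle, so we only consider patterns in which this does not happen. A pattern \defn{contains} each pattern obtained from it by deleting pairs. A \defn{nest} is a block of consecutive terminals of the form $s_1,\dots,s_m,t_m,\dots,t_1$. The \defn{$r$-flower} is the pattern formed by $r$ disjoint nests of $r$ pairs each.

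\begin{theorem}\label{thm:hard}
Given an instance of the one-face problem and an integer $L$, it is NP-complete to decide whether there is a linkage of length at most $L$. This holds even if $G$ has maximum degree $3$, every edge has length $1$, and the pattern is contained in a flower.
\end{theorem}

Two related problems with all terminals on one face were known to be hard: finding edge-disjoint paths \cite{Schwarzler09}, and finding vertex-disjoint paths with a separate bound on the length of each \cite{HP02}. In Theorem~\ref{thm:hard} it is easy to find some linkage, and there is only one length constraint.

Our second result shows that large flowers are the only source of hardness.

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that solves the one-face problem in time $n^{\OO(r)}$ on $n$-vertex instances whose pattern does not contain the $r$-flower.
\end{theorem}

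Here $k$ is unbounded and the lengths are written in binary. Together the two theorems give a dichotomy.

\begin{corollary}\label{cor:dichotomy}
Let $\mathcal{C}$ be a class of patterns that is closed under deleting pairs. The one-face problem restricted to patterns in $\mathcal{C}$ is NP-hard if $\mathcal{C}$ includes every flower, and is solvable in polynomial time otherwise.
\end{corollary}

We now compare Theorem~\ref{thm:alg} with earlier algorithms. For unbounded $k$, two patterns were known to be tractable:
\begin{itemize}
\item the \defn{parallel} pattern $s_1,\dots,s_k,t_k,\dots,t_1$, which reduces to minimum-cost flow, as shown by van der Holst and de Pina \cite{HP02};
\item the \defn{serial} pattern $s_1,t_1,\dots,s_k,t_k$, solved by Borradaile, Nayyeri and Zafarani \cite{BNZ15}.
\end{itemize}
Neither contains the $3$-flower, so Theorem~\ref{thm:alg} covers both (with a worse exponent). For arbitrary patterns, Kobayashi and Sommer \cite{KS10} solved the case $k\leq 3$, and Datta, Iyer, Kulkarni and Mukherjee \cite{DIKM18} gave an algorithm with running time $4^k n^{\OO(1)}$ for polynomially bounded lengths. Since the $r$-flower has $r^2$ pairs, Theorem~\ref{thm:alg} gives time $n^{\OO(\sqrt{k})}$ for every pattern and arbitrary lengths.

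We prove Theorem~\ref{thm:hard} in Section~\ref{sec:hard}. Sections~\ref{sec:labels} and~\ref{sec:signatures} develop the tools for Theorem~\ref{thm:alg}, which is proved in Section~\ref{sec:alg}. Section~\ref{sec:open} lists open problems.

Both proofs loosely resemble the method of frames and signatures, which Gir\~ao, Illingworth, Scott and Wood \cite{GISW24} used to count the edges of non-homotopic drawings. They build a plane graph, the `frame', from pieces of some of the curves. They then describe every other curve by a `signature', which records where it meets the frame together with some winding numbers. We adopt their two terms, and optimise over signatures instead of counting them. For Theorem~\ref{thm:hard} the frame is a comb, and the places where the paths cross its teeth encode an independent set. For Theorem~\ref{thm:alg} the frame is made from pieces of a half-integral solution. Away from the frame, a rounding of this solution is described by curves called walls. All that matters about a wall is its cost, its ends on the frame, and $\OO(r)$ signed crossing numbers.

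Several ingredients are borrowed. Labelling faces to describe disjoint paths goes back to Schrijver \cite{Schrijver94}. Lemma~\ref{lem:hinge} is a form of the persistency theorems of \cite{HHS84,NT75}, and Lemma~\ref{lem:relax} is close to Hirai's results on convexity in trees \cite{Hirai15}. Measuring an independent set by its slack, and viewing slack as a dual circulation with homology constraints, is due to Conforti, Fiorini, Huynh, Joret and Weltge \cite{CFHJW20}; see also \cite{FJWY21}. Lemmas~\ref{lem:slack} and~\ref{lem:walls} adapt this idea. The dynamic programme in Lemma~\ref{lem:dp} follows an idea of Klein and Marx \cite{KM14}. We prove all of these lemmas in the form needed.

\subsection{Notation}

The input graph $G$ is simple, and each edge $e$ has a non-negative integer length $\ell(e)$. Auxiliary graphs may have parallel edges. Running times omit a factor that is polynomial in the bit size of the lengths. Each edge of a plane graph has two \defn{sides}, which may be incident to the same face. We write $\alpha(H)$ for the independence number of $H$.

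Besides linear programming, we use two published results. Computing $\alpha(H)$ for cubic planar graphs $H$ is NP-hard \cite{Mohar01}. Every $d$-outerplanar graph has treewidth at most $3d-1$ \cite{Bodlaender98}. In particular, a plane graph has treewidth $\OO(d)$ if each vertex can be joined to the outer face by a curve meeting the graph in at most $d$ points.

\section{Patterns with Large Flowers}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. The first lemma restates the independent set problem with unbounded integer variables.

Let $H$ be a cubic graph, and let $H'$ be obtained by replacing each edge of $H$ by a path of odd length. Give the edges $e$ of each such path weights $y_e$ that are alternately $1$ and $|E(H)|+1$, starting and ending with $1$. A vector $x\in\ZZ^{V(H')}$ is \defn{feasible} if $x_u+x_v\leq 1$ for each edge $uv$ of $H'$. Let
\[
\slack(x)=\sum_{uv\in E(H')} y_{uv}(1-x_u-x_v).
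\]

\begin{lemma}\label{lem:slack}
The minimum slack of a feasible vector is $|E(H)|-3\alpha(H)$, and it is attained by a vector with entries in $\{0,1\}$.
\end{lemma}

\begin{proof}
Start with the indicator vector of a maximum independent set of $H$. On the path replacing an edge $uv$, give the inner vertices the values $1-x_v,x_v,\dots,1-x_v,x_v$, starting next to $v$. This path contributes $1-x_u-x_v$, so we obtain a feasible vector with slack $|E(H)|-3\alpha(H)$.

Conversely, let $x$ be feasible with slack at most $|E(H)|$. The edges of weight $|E(H)|+1$ contribute nothing, so the path replacing $uv$ contributes exactly $1-x_u-x_v$, which is therefore non-negative. Hence $I=\{v\in V(H): x_v\geq 1\}$ is independent. Each of the $|E(H)|-3|I|$ edges of $H$ with no end in $I$ contributes at least $1$.
\end{proof}

Next we build the frame. A \defn{slit} is a vertical segment whose bottom end, its \defn{foot}, is on the x-axis.

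\begin{lemma}\label{lem:slits}
Given a cubic planar graph $H$, one can find in polynomial time a straight-line plane drawing of $H$ above the x-axis, with no vertical edge, and a set of disjoint slits with the following properties. Let $H'$ be obtained by subdividing the edges of $H$ wherever their interiors meet a slit.
\begin{enumerate}
\item Each edge of $H$ becomes a path of odd length, and each vertex of $H'$ is on a slit.
\item The top of each slit is a vertex of $H'$ with neighbours on at least two different slits.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $H$ so that its vertices have distinct x-coordinates. For each vertex $v$, choose a side (left or right) on which some edge leaves $v$, and let $e$ be the lowest edge leaving on that side. Add a slit ending at $v$. Very close to it on the chosen side, add two slits ending on $e$ and one ending just below $e$. Shorten the last of these to its highest point on $H$, or discard it if it misses $H$.

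These slits meet the interior of $e$ twice and miss the interiors of the other edges at $v$. Every other edge meets four of them or none. This proves (a). The neighbour of $v$ along $e$ is on a slit that misses the other edges at $v$, so (b) holds for the slit ending at $v$. The top of any other slit is a subdivision vertex, which has one neighbour to its left and one to its right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Membership in NP is clear. Let $H$ be a cubic planar graph and apply Lemma~\ref{lem:slits}. Our disc is a large rectangle with its bottom side on the x-axis. The slits and the edges of $H'$ cut it into regions, called \defn{rooms}. The open rectangle minus the slits is simply connected, and the edges of $H'$ are disjoint cross-cuts of it. So the rooms are the vertices of a tree $\Theta$, whose edges we identify with the edges of $H'$.

For a slit $S$, let $m_S$ be the number of vertices on $S$ and let $A_S$ be the set of edges of $H'$ with an end on $S$. For a vertex $v$ on $S$, let $m_v=m_S$, let $h_v$ be the number of vertices above $v$ on $S$, and let $A_v$ be the set of edges with an end on $S$ at or above $v$. No edge has both ends on $S$. So a curve running up the left of $S$ and down its right crosses each edge of $A_S$ once, and $A_S$ is a path in $\Theta$. Its ends are the rooms on either side of the foot of $S$. Similarly, $A_v$ is a subpath of $A_S$, whose ends are the rooms on either side of $S$ just below $v$. Put
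\[
L_1=\sum_{uv\in E(H')}y_{uv}(m_u+m_v-h_u-h_v-1),\qquad
\Lambda=L_1+|E(H)|+1,\qquad
L_0=\Lambda\sum_S m_S|A_S|.
\]

Define a plane multigraph $R$, whose vertices are the rooms and the terminals, as follows.
\begin{itemize}
\item Across each edge $uv$ of $H'$ draw $h_u+h_v+1$ parallel edges of length $\Lambda$, called \defn{gates}.
\item Across the slit just below each vertex $v$ of $H'$ draw two parallel edges of length $\sum_{e\in A_v}(\Lambda+y_e)$, called the \defn{bridges of $v$}.
\item On the x-axis, place a nest of $m_S$ pairs centred at the foot of each slit $S$. Join each terminal to its room by an edge of length $0$.
\end{itemize}
Obtain $G$ by replacing each room of degree $d$ by a $d\times d$ grid with edges of length $0$, attaching the $d$ edges of $R$ to the top row in their cyclic order. The pattern consists of disjoint nests, so it is contained in a flower. We claim that a shortest linkage in $G$ has length
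\begin{equation}\label{eq:opt}
L_0+L_1+|E(H)|-3\alpha(H).
\end{equation}

A walk in $R$ joining a pair from the nest at $S$ is \defn{direct} if it follows $A_S$ using gates, except that it may replace one subpath $A_v$, with $v$ on $S$, by a bridge of $v$. Suppose every pair is joined by a direct walk. For $v$ on $S$, let $p_v$ be the number of walks from the nest at $S$ that use no bridge of $v$ or of a lower vertex. Put $x_v=p_v-h_v$. The gates across $uv$ are used $p_u+p_v$ times in total, so there are enough gates if and only if $x$ is feasible. The total length of the walks is
\begin{equation}\label{eq:direct}
L_0+\sum_{uv\in E(H')}y_{uv}(m_u-p_u+m_v-p_v)=L_0+L_1+\slack(x).
\end{equation}

First let $x$ be an optimal $\{0,1\}$-vector from Lemma~\ref{lem:slack}. Match the pairs of the nest at $S$, from outermost to innermost, with the vertices of $S$, from top to bottom. Join the pair matched with $v$ by a curve that runs up the left of $S$, turns, and runs down the right. The turn is just above $v$ if $x_v=1$ and just below $v$ if $x_v=0$. These curves can be drawn disjointly. Exactly $h_v+x_v$ of them rise above $v$, and at most two cross the piece of slit immediately below $v$. So we can slide their crossing points onto distinct gates and bridges, keeping the curves disjoint.

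In each room the curves now give a non-crossing partial matching of the top row of the grid. Join matched columns $i<j$ by going down to row $j-i$, across, and back up. These routes are vertex-disjoint. By \eqref{eq:direct}, we obtain a linkage of length \eqref{eq:opt}.

Conversely, consider a linkage of length at most \eqref{eq:opt}, which is less than $L_0+\Lambda$. Contracting the grids gives edge-disjoint walks in $R$. In a walk from the nest at $S$, replace each bridge of a vertex $v$ by the path $A_v$. This gives a walk in $\Theta$ between the ends of $A_S$, and each of its steps accounts for length at least $\Lambda$. As the total length is less than $L_0+\Lambda$, this walk is exactly $A_S$. So $A_v\subseteq A_S$ for every bridge used, and Lemma~\ref{lem:slits}(b) forces $v$ to be on $S$. The sets $A_v$ with $v$ on $S$ pairwise intersect, so the walk uses at most one bridge. Thus all the walks are direct. Since they are edge-disjoint, $x$ is feasible. Now \eqref{eq:direct} and Lemma~\ref{lem:slack} prove the claim.

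Finally, split each vertex of degree $4$ into two vertices of degree $3$ joined by an edge of length $0$, preserving planarity. Linkages lift to the new graph, and the lower bound only used $R$, so the claim still holds. Let $N$ exceed the number of edges, and replace each edge $e$ by a path of $N\ell(e)+1$ unit edges. The new graph has polynomial size. Its optimum, divided by $N$ and rounded down, equals \eqref{eq:opt}.
\end{proof}

\section{Half-Integral Labellings}\label{sec:labels}

We now start on Theorem~\ref{thm:alg}. In this section we reduce the problem to making one binary choice in each of some faces.

We first normalise the instance. Enlarge the disc and move each terminal to a new pendant vertex on the circle, so that $G$ meets the circle only at terminals. Replace each length $\ell(e)$ by $|V(G)|\ell(e)+1$, so that lengths are positive. Make $G$ connected by adding non-crossing edges between non-terminals, each longer than all the old edges together. A shortest linkage in the new instance solves the old one, which has no linkage if one of these long edges is used.

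A \defn{face} of $G$ is a component of the disc minus $G$. The $2k$ arcs of the circle between consecutive terminals lie in distinct faces, called \defn{boundary faces}. A set of faces is \defn{connected} if it is connected in the dual graph.

In a separate copy of the disc, join each pair by a chord. Let $T$ be the tree with a vertex for each region and an edge for each chord. We call the edges of $T$ \defn{colours}, and write $s_a,t_a$ for the terminals of colour $a$. Root $T$ at any vertex, drawn at the top. We view $T$ as a metric space with edges of length $1$ and distance function $d$.

A \defn{labelling} $g$ assigns to each face a vertex of $T$ or the midpoint of an edge of $T$, so that
\begin{itemize}
\item each boundary face is labelled by the region containing its arc, and
\item $d(g(u),g(v))\leq 1$ whenever faces $u$ and $v$ share a vertex.
\end{itemize}
Its \defn{cost} is $\sum_e \ell(e)\,d(g(u_e),g(v_e))$, where $u_e$ and $v_e$ are the faces on the two sides of $e$. It is \defn{integral} if every label is a vertex.

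Let $f$ be any map from faces to $V(T)$ that is correct on boundary faces. Let $E_a(f)$ be the set of edges $e$ such that $a$ separates $f(u_e)$ from $f(v_e)$. The vertices of odd degree in $E_a(f)$ are $s_a$ and $t_a$, so $E_a(f)$ contains a path between them. If $f$ is an integral labelling, then the labels around any vertex lie in one edge of $T$. So the sets $E_a(f)$ are vertex-disjoint, and their total length is the cost of $f$. Conversely, a linkage cuts the disc into regions indexed by $V(T)$, and this gives an integral labelling whose cost is its length. As lengths are positive, it follows that
\begin{equation}\label{eq:equiv}
\text{if $f$ is a cheapest integral labelling, then the sets $E_a(f)$ form a shortest linkage.}
\end{equation}

We will optimise over labellings using the following functions. A \defn{signed graph} is a loopless graph $\Gamma$ with a sign $\eps_{e,u}\in\{\pm1\}$ for each end $u$ of each edge $e$. Write $V=V(\Gamma)$. The \defn{increment} of $\xi\in\mathbb{R}^V$ on $e=uv$ is
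\[
\delta_e(\xi)=\tfrac12(\eps_{e,u}\xi_u+\eps_{e,v}\xi_v).
\]
A \defn{hinge} is a function $\psi$ with $\psi(0)=0$, $\psi(t)=\beta^+t$ for $t>0$, and $\psi(t)=\beta^-|t|$ for $t<0$, where $\beta^+$ and $\beta^-$ are non-negative rationals or $\infty$. A \defn{hinge function} on $\Gamma$ is a rational linear form plus a sum $\sum_e\psi_e(\delta_e(\xi))$ in which each $\psi_e$ is a hinge. A constraint $\delta_e(\xi)\leq 0$ is the hinge with $\beta^+=\infty$ and $\beta^-=0$.

\begin{lemma}\label{lem:hinge}
Let $\Phi$ be a hinge function on $\Gamma$, let $U\subseteq V$, and let $\theta\in\{-1,0,1\}^U$. Suppose $\Phi$ has a finite minimum on $Q=\{\eta\in[-1,1]^V:\eta|_U=\theta\}$.
\begin{enumerate}
\item A minimiser $\eta\in\{-1,0,1\}^V$ can be found in polynomial time.
\item Let $\eta$ be any such minimiser, and let $\xi\in\{\pm1\}^V$ agree with the non-zero entries of $\theta$. Overwriting $\xi$ with the non-zero entries of $\eta$ does not increase $\Phi(\xi)$.
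\item Suppose also that $\theta=0$ and all the hinges are finite. Let $V_0=\{v:\eta_v=0\}$. In polynomial time one can find an affine function $\kappa$ and finite hinges $\psi'_e$ such that
\[
\Phi(\xi)=\kappa(\xi|_U)+\sum_{e\in E(\Gamma[V_0])}\psi'_e(\delta_e(\xi))
\]
for every $\xi\in\{\pm1\}^V$ that agrees with $\eta$ outside $V_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Phi$ is subadditive and positively homogeneous. Applying an odd non-decreasing function to every entry of a vector $\zeta$ either preserves the sign of each increment or makes it zero. So $\Phi$ is additive on vectors obtained from $\zeta$ in this way.

For (a), find a minimiser $\zeta$ by linear programming. For $0<t\leq1$, let $\eta^t_v=\sgn\zeta_v$ if $|\zeta_v|\geq t$, and $\eta^t_v=0$ otherwise. Then $\eta^t\in Q$ and $\zeta=\int_0^1\eta^t\,dt$, so $\Phi(\zeta)=\int_0^1\Phi(\eta^t)\,dt$. Hence one of the at most $|V|+1$ vectors $\eta^t$ is a minimiser.

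For (b), let $\zeta=2\eta+\xi$, whose entries are odd integers. The overwritten vector is $\xi'=\sgn\zeta$. The vector $\eta'=(\zeta-\xi')/2$ is in $Q$. Thus
\[
\Phi(\xi')+2\Phi(\eta)\leq\Phi(\xi')+2\Phi(\eta')=\Phi(\zeta)\leq\Phi(\xi)+2\Phi(\eta).
\]

For (c), substitute the non-zero entries of $\eta$. If an end of $e$ is fixed to $\pm1$, then $\delta_e$ does not change sign on the cube, so its hinge is affine there. Up to a constant, we are left with a hinge function $\lambda+\sum_e\psi_e(\delta_e)$ on $\Gamma[V_0]$, where $\lambda$ is linear. By the minimality of $\eta$, it is non-negative on the subspace $\xi|_U=0$. By linear programming duality, we can find $z_e\in[-\beta_e^-,\beta_e^+]$ such that $\lambda+\sum_e z_e\delta_e$ vanishes on this subspace, and so depends only on $\xi|_U$. Take $\psi'_e(t)=\psi_e(t)-z_et$.
\end{proof}

A \defn{rounding} of a labelling is obtained by moving each midpoint label to one end of its edge, independently for each face. A rounding need not be a labelling.

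\begin{lemma}\label{lem:relax}
In polynomial time one can either conclude that there is no linkage, or find a cheapest labelling $g$ with the following property: if there is a linkage, then some cheapest integral labelling is a rounding of $g$.
\end{lemma}

\begin{proof}
Encode a non-empty subtree $S$ of $T$ by a sequence $\chi(S)\in\{-1,0,1\}^{E(T)}$. The entry at $a$ is $0$ if $a\in E(S)$, is $1$ if $S$ is below $a$, and is $-1$ otherwise. For distinct colours $a,b$, let $\eps(a,b)$ be the sign of the side of $a$ that does not contain $b$.

Take a variable $\eta_{u,a}\in[-1,1]$ for each face $u$ and colour $a$. For each boundary face $u$, fix $\eta_u$ to be the sequence of its prescribed label. Minimise $\frac12\sum_e\ell(e)\|\eta_{u_e}-\eta_{v_e}\|_1$ subject to
\begin{equation}\label{eq:clause}
\eps(a,b)\,\eta_{u,a}+\eps(b,a)\,\eta_{v,b}\leq0
\end{equation}
for all $a\neq b$ and all faces $u,v$ that are equal or share a vertex. This is a problem of the form in Lemma~\ref{lem:hinge}. Every labelling gives a solution of the same cost, where a midpoint is encoded by its edge. Indeed, a violation of \eqref{eq:clause} would put two labels at distance at least $3/2$. So if there is no solution, then there is no linkage. Otherwise let $\eta$ be a minimiser with entries in $\{-1,0,1\}$.

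Each non-zero entry of $\eta_u$ selects a side of an edge of $T$. By \eqref{eq:clause} with $u=v$, these sides pairwise intersect, and they all contain each edge $a$ with $\eta_{u,a}=0$. By the Helly property of subtrees, their intersection is a non-empty subtree $S_u$, and $\eta_u=\chi(S_u)$. If $u$ and $v$ share a vertex, then each vertex $c$ of $S_v$ is within distance $1$ of $S_u$. Otherwise the first edge $a$ and the last edge $b$ of the path from $S_u$ to $c$ violate \eqref{eq:clause}.

Let $z(S)$ be the centre of a subtree $S$, which is a vertex or a midpoint. Put $g(u)=z(S_u)$. The function $\ecc_S(p)=\max_{c\in S}d(p,c)$ on $T$ equals $d(p,z(S))$ plus the radius of $S$. Hence, for subtrees $S,S'$ and $h=\ecc_{S'}-\ecc_S$,
\[
2\,d(z(S),z(S'))=h(z(S))-h(z(S')).
\]
If $S=S_u$ and $S'=S_v$ for faces sharing a vertex, then $|h|\leq1$. So $g$ is a labelling. If $S'$ is $S$ plus one edge, then $0\leq h\leq1$, so the centre moves by at most $1/2$. Growing both $S_u$ and $S_v$ into the smallest subtree that contains them takes $\|\eta_u-\eta_v\|_1$ such steps in total. Thus $d(g(u),g(v))\leq\frac12\|\eta_u-\eta_v\|_1$.

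It follows that $g$ is a cheapest labelling and that its encoding is also a minimiser. The argument above also shows that the solutions with entries $\pm1$ are exactly the integral labellings. Now apply Lemma~\ref{lem:hinge}(b) to the encoding of $g$.
\end{proof}

Fix this labelling $g$ for the rest of the paper.

\begin{lemma}\label{lem:connected}
Let $p$ be a vertex or a midpoint of $T$, and let $C$ be a component of the space $T\setminus\{p\}$. Then $g^{-1}(C)$ is connected and contains a boundary face.
\end{lemma}

\begin{proof}
The boundary faces in $g^{-1}(C)$ are those on one side of some chord. Consecutive boundary faces share a pendant edge, so they all lie in one component of $g^{-1}(C)$. Suppose $I$ is another component, and relabel its faces by $p$.

Let $u\in I$ and $v\notin I$ share a vertex $w$. If $g(v)\notin C$, then $d(p,g(v))<d(g(u),g(v))\leq1$. If $g(v)\in C$, then some face $v'$ at $w$ has $g(v')\notin C$, since $v\notin I$. In this case $d(p,g(v))\leq d(g(v'),g(v))\leq1$. So we still have a labelling. The first case applies to every edge between $I$ and its complement, and there is such an edge. Hence the cost has decreased, a contradiction.
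\end{proof}

A face \defn{has colour $a$} if its label is the midpoint of $a$. The \defn{colours of a vertex} of $G$ are those of its incident faces. A \defn{contact} is a vertex with at least two colours. The colours of a contact $w$ are pairwise adjacent in $T$, so they have a common end $c(w)$. Every label at $w$ is within distance $1/2$ of $c(w)$. In a rounding, colour $a$ \defn{claims} $w$ if some face of colour $a$ at $w$ is rounded away from $c(w)$.

Let $G_a$ be the subgraph of $G$ formed by the edges $e$ for which the segment from $g(u_e)$ to $g(v_e)$ contains the midpoint of $a$.

\begin{lemma}\label{lem:contacts}
Let $a\neq b$ be colours and let $f$ be a rounding of $g$.
\begin{enumerate}
\item Each common vertex of $G_a$ and $G_b$ is a contact that has colours $a$ and $b$.
\item $E_a(f)$ is contained in $G_a$, and meets a contact only if $a$ claims it.
\item If $f$ is a labelling, then no contact is claimed by two colours.
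\end{enumerate}
\end{lemma}

\begin{proof}
The convex hull in $T$ of the labels around a vertex has diameter at most $1$. If it contains two distinct midpoints, then they are extreme points of the hull and so are labels. This gives (a). The inclusion in (b) is immediate. If $a$ does not claim $w$, then all values of $f$ at $w$ are on the same side of $a$ as $c(w)$, which gives the rest of (b). Two claims on one contact give values at distance $2$, which proves (c).
\end{proof}

\section{Walls and Signatures}\label{sec:signatures}

This section contains two general lemmas. The first replaces a sign vector on a plane graph by a family of curves.

An edge $e=uv$ of a signed graph is \defn{twisted} if $\eps_{e,u}=\eps_{e,v}$. A face of a plane signed graph is \defn{odd} or \defn{even} according to the number of sides of twisted edges incident to it. When the deletion of an edge merges two faces, their parities add. So passing to a subgraph does not increase the number of odd faces.

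Let $\Gamma$ be a connected plane signed graph with a finite hinge $\psi_e$ on each edge. Suppose its outer face is bounded by a cycle $C$, and fix a \defn{root} $p$ on $C$. Prescribing the increment $\delta_e$ on $e=uv$ imposes the relation
\begin{equation}\label{eq:step}
\xi_v=-\eps_{e,u}\eps_{e,v}\,\xi_u+2\eps_{e,v}\,\delta_e.
\end{equation}
Composing these relations along a walk $X$ gives a map $t\mapsto\pm t+2\lambda_X(\delta)$. The sign is negative exactly when $X$ traverses twisted edges an odd number of times. The linear form $\lambda_X$ has one term $\pm\delta_e$ for each traversal of an edge $e$.

For each bounded even face $\phi$, let $\lambda_\phi$ be the form given by a walk around $\phi$. So each side incident to $\phi$ has a \defn{coefficient} $\pm1$. For each bounded face, fix a \defn{lasso}: a closed walk that follows a path from $p$ to the face, goes around the face, and returns along the path. Let $\lambda_1,\dots,\lambda_b$ be the forms of the lassos of the bounded odd faces.

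Call a face \defn{open} if it is odd or is the outer face. Consider a walk in the dual graph that crosses edges $e_1,\dots,e_m$, together with signs $\tau_1,\dots,\tau_m\in\{\pm1\}$. It is \defn{balanced} between $e_i$ and $e_{i+1}$ if the face there is not open and $\gamma\tau_i+\gamma'\tau_{i+1}=0$, where $\gamma$ and $\gamma'$ are the coefficients of the sides by which it enters and leaves that face. A \defn{wall} is such a walk that is balanced at each intermediate face, and either starts and ends in open faces or is closed and also balanced between $e_m$ and $e_1$.

The \defn{vector} of a wall is $\delta=\sum_i\tau_i\mathbf{1}_{e_i}$, its \defn{cost} is $\sum_i\psi_{e_i}(\tau_i)$, and its \defn{signature} is $(\lambda_1(\delta),\dots,\lambda_b(\delta))$. A wall can cross $C$ only at its first or last step.

Let $\pi\in\{\pm1\}^{V(C)}$. An edge $e$ of $C$ is \defn{active} if $\delta_e(\pi)\neq0$. A family of walls \defn{fits} $\pi$ if
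\begin{itemize}
\item it crosses each active edge $e$ once, with sign $\delta_e(\pi)$, and crosses no other edge of $C$, and
\item its signatures sum to $(\pi_p,\dots,\pi_p)$.
\end{itemize}

\begin{lemma}\label{lem:walls}
The minimum of $\sum_e\psi_e(\delta_e(\xi))$ over all extensions $\xi\in\{\pm1\}^{V(\Gamma)}$ of $\pi$ equals the minimum total cost of a family of walls that fits $\pi$. Some cheapest family crosses each edge at most once and can be drawn as disjoint curves. From any family that fits $\pi$, one can compute an extension of no greater cost.
\end{lemma}

\begin{proof}
Let $\xi$ be an extension, and let $\delta\in\{-1,0,1\}^{E(\Gamma)}$ be its vector of increments. By \eqref{eq:step}, $\lambda_\phi(\delta)=0$ for each bounded even face $\phi$, and $\lambda_j(\delta)=\pi_p$ for each $j$. So equally many sides incident to $\phi$ contribute $1$ and $-1$ to $\lambda_\phi(\delta)$. Pair them by disjoint curves in $\phi$, repeatedly joining two opposite sides that are consecutive among those remaining. These curves join up across the edges with $\delta_e\neq0$. With the signs $\delta_e$, they form disjoint walls whose vectors sum to $\delta$. This family fits $\pi$ and has the same cost as $\xi$.

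Conversely, take a family that fits $\pi$ and let $\delta$ be the sum of its vectors. As hinges are subadditive, $\sum_e\psi_e(\delta_e)$ is at most the cost of the family. Balance gives $\lambda_\phi(\delta)=0$ for each bounded even face, so the map of its lasso is the identity. The lasso of each bounded odd face has the map $t\mapsto-t+2\pi_p$. Thus every lasso fixes $\pi_p$. The lassos generate the fundamental group of $\Gamma$ when their paths are chosen in a spanning tree, as we may assume. So every closed walk from $p$ fixes $\pi_p$.

Hence \eqref{eq:step} and $\xi_p=\pi_p$ define a vector $\xi$ of odd integers with increments $\delta$. It agrees with $\pi$ on $C$, since the two have the same increments there. Replacing $\xi$ by $\sgn\xi$ replaces each increment by its sign or by $0$, which does not increase any hinge.
\end{proof}

In the second half of this proof the walls may cross each other. So any wall may be replaced by a cheaper one that has the same signature and the same signed crossings with $C$.

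Let $N\geq4|E(\Gamma)|$ and $B=\{-N,\dots,N\}^b$. A wall, or a sequence of walls, is \defn{tame} if its running signature stays in $B$ at every step. A lasso uses each edge at most four times, so any sequence of walls that crosses each edge at most once is tame. A cheapest tame wall with prescribed signature and prescribed first and last steps can be found in time $N^{\OO(b+1)}$. It is a shortest path in a digraph whose vertices are the triples consisting of a directed dual edge, a sign and a point of $B$. Concatenating such paths similarly gives a cheapest tame sequence of walls that avoids $C$ and has a prescribed total signature.

The second lemma will choose the ends of the walls. Let $M$ be a connected graph with at most $N$ vertices and maximum degree at most $4$, in which each vertex has at most $N$ possible \defn{states}. A \defn{scheme} consists of a state for each vertex, a partition $\mu$ of $V(M)$ into parts of size one or two, and a signature in $B$ for each part, such that the signatures sum to zero.

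We are given costs in $\mathbb{Q}\cup\{\infty\}$: one for each edge as a function of the states of its ends, and one for each possible part as a function of its states and signature. The cost of a scheme is the sum over its edges and parts. Let $M+\mu$ be $M$ with an extra edge for each part of size two. A scheme is \defn{$q$-narrow} if $M+\mu$ has treewidth at most $q$ and the $\ell_\infty$-norms of its signatures sum to at most $N$.

\begin{lemma}\label{lem:dp}
For $q\geq1$, one can find in time $N^{\OO(q+b)}$ a scheme whose cost is at most that of every $q$-narrow scheme.
\end{lemma}

\begin{proof}
Let $q'=5(q+1)$, and let $\mathcal{S}$ be the family of sets $S\subseteq V(M)$ that are left by at most $q'$ edges of $M$. As $M$ is connected, these edges determine $S$ up to complementation. So $\mathcal{S}$ can be listed in time $N^{\OO(q)}$.

A \defn{partial scheme} on $S\in\mathcal{S}$ consists of states on $S$, a set $X\subseteq S$ of at most $2q'$ \defn{waiting} vertices, and a partition of $S\setminus X$ into parts as above, whose signatures have sum $\sigma\in B$. Its cost counts its parts and the edges inside $S$. Its \defn{type} consists of $S$, $X$, $\sigma$, and the states of those vertices that are waiting or have a neighbour outside $S$. There are $N^{\OO(q+b)}$ types.

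Start with all partial schemes on single vertices. Build others by two operations: take the union of two partial schemes on disjoint sets, or make two waiting vertices into a part and give it a signature. In each case the new type and the added cost depend only on the old types and the choices made. Process the types by increasing $|S|$ and then by decreasing $|X|$, keeping the cheapest partial scheme found of each type. Return the one with $S=V(M)$, $X=\varnothing$ and $\sigma=0$.

It remains to show that these operations can build any $q$-narrow scheme. Take a rooted binary tree-decomposition of $M+\mu$ of width at most $q$, in which each vertex is assigned its own leaf whose bag contains it. Let $S_t$ be the set of vertices assigned to leaves below a node $t$. Every edge of $M+\mu$ leaving $S_t$ has an end in the bag of $t$, so there are at most $q'$ such edges. Hence the scheme restricts to a partial scheme on $S_t$ with at most $q'$ waiting vertices. This is obtained from the restrictions at the children of $t$ by one union and some pairings.
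\end{proof}

\section{Patterns without Large Flowers}\label{sec:alg}

In this section we prove Theorem~\ref{thm:alg}. We keep the notation of Section~\ref{sec:labels} and assume that the pattern does not contain the $r$-flower.

A colour is \defn{deep} if it is the top edge of a descending path of $r$ edges in $T$, and is \defn{shallow} otherwise. Every colour above a deep colour is deep. There are fewer than $r$ lowest deep colours, since the descending paths starting at $r$ of them would give the $r$-flower.

A \defn{fork} is a vertex $c$ of $T$ with $d_c\geq2$ deep colours immediately below it. Its \defn{branches} are the components of $T\setminus\{c\}$ that contain the midpoint of a deep colour. There are at most $d_c+1\leq3(d_c-1)$ of them, and $\sum_c(d_c-1)<r$. So
\begin{equation}\label{eq:branches}
\text{the forks have at most $3r$ branches in total.}
\end{equation}

We build the frame from the shallow colours. Let $D_a^+$ be the set of faces whose label is at or below the midpoint of $a$, and let $D_a^-$ be the set of faces whose label is strictly below it. Let $P_a^{\pm}$ be the set of edges with exactly one side in $D_a^{\pm}$. It equals $E_a(f)$ for a suitable rounding $f$. So it lies in $G_a$, and its vertices of odd degree are $s_a$ and $t_a$. By Lemma~\ref{lem:connected}, both $D_a^{\pm}$ and its complement are connected and contain a boundary face. Hence $P_a^{\pm}$ contains no cycle, and is a path from $s_a$ to $t_a$.

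The \defn{frame} $F$ is the union of the boundary circle and the paths $P_a^+$ and $P_a^-$ for all shallow $a$. It is a connected plane graph, where the arcs of the circle count as edges. A \defn{window} is a face of $F$ inside the disc that lies in no $D_a^+$ with $a$ shallow. Note the following properties.
\begin{itemize}
\item Every contact with a shallow colour $a$ is on $F$, since some edge at it has a face of colour $a$ on exactly one side.
\item Every face of deep colour lies in a window.
\item If $a$ is shallow, then no edge of $G_a$ enters a window.
\end{itemize}

\begin{lemma}\label{lem:depth}
Let $f$ be a rounding of $g$ such that each $E_a(f)$ is a path $P_a$. Let $Z$ be the union of $F$ and the paths $P_a$ with $a$ shallow. Then each edge of $F$ is incident to a face of $Z$ from which some curve leads out of the disc, avoiding all vertices and windows and crossing at most $3r$ edges of $Z$.
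\end{lemma}

\begin{proof}
Let $D_a$ be the set of faces $u$ with $f(u)$ below $a$. This is one side of $P_a$, so it is connected, and $D_a^-\subseteq D_a\subseteq D_a^+$. The sets $D_a^-,D_a,D_a^+$ with $a$ shallow form a laminar family $\mathcal{D}$, in which every chain has fewer than $3r$ members. The edges of $Z$ not on the circle are exactly those on the boundaries of members of $\mathcal{D}$. So each edge of $F$ is incident to the outer face or to a face of $Z$ inside a member of $\mathcal{D}$.

Let $\phi$ be a face of the latter kind, and let $D$ be the smallest member containing it. Suppose $\phi$ is not incident to an arc of the circle. As $D$ is connected and contains a boundary face, some edge of $Z$ separates $\phi$ from another face $\phi'$ of $Z$ inside $D$. Some member of $\mathcal{D}$ contains exactly one of $\phi$ and $\phi'$. By laminarity it is a proper subset of $D$, so it contains $\phi'$. Cross to $\phi'$ and repeat. This descends a chain of $\mathcal{D}$ until the circle can be crossed.
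\end{proof}

Next we describe the deep colours by a signed graph. A contact that is not on $F$ has only deep colours. Call such a contact \defn{simple} if it has two colours and \defn{crowded} otherwise.

Let $\Gamma$ have a vertex for each face of deep colour and for each simple contact. For a face $u$, the value $\xi_u=1$ means that $u$ is rounded down, and $\xi_u=-1$ that it is rounded up. If $u$ is incident to a contact $w$, let $\rho_{u,w}$ be $1$ if the colour of $u$ is below $c(w)$, and $-1$ otherwise. So $u$ is rounded away from $c(w)$ exactly when $\rho_{u,w}\xi_u=1$. The edges of $\Gamma$ are as follows.
\begin{itemize}
\item For each edge of $G$ between distinct faces $u,v$ of the same deep colour, there is an edge $uv$ with increment $(\xi_u-\xi_v)/2$.
\item Let $w$ be a simple contact with colours $a$ and $a'$, named so that $a$ is below $c(w)$. For each face $u$ of colour $a$ at $w$, there is an edge with increment $(\xi_u-\xi_w)/2$. For each face $v$ of colour $a'$ at $w$, there is an edge with increment $(\rho_{v,w}\xi_v+\xi_w)/2$.
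\end{itemize}
One can choose $\xi_w\in\{\pm1\}$ so that no increment at $w$ is positive if and only if $a$ and $a'$ do not both claim $w$. Draw edges of the first kind as dual edges, and edges of the second kind inside the faces of $G$. Then $\Gamma$ is a plane graph lying inside the windows.

\begin{lemma}\label{lem:odd}
There are at most $6r$ crowded contacts, and $\Gamma$ has at most $6r$ odd faces.
\end{lemma}

\begin{proof}
We use the following consequence of Euler's formula. If one side of a simple planar bipartite graph has $m$ vertices, then the other side has at most $2m$ vertices of degree at least three.

Let $c$ be a fork with $m$ branches. By Lemma~\ref{lem:connected}, the sets $g^{-1}(C)$ for the branches $C$ are disjoint and connected. A crowded contact $w$ with $c(w)=c$ is incident to at least three of them, so there are at most $2m$ such contacts. For every crowded contact $w$, the vertex $c(w)$ is a fork. The first claim now follows from \eqref{eq:branches}.

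Twisted edges occur only at simple contacts $w$ with both colours below $c(w)$, in which case $c(w)$ is a fork. By \eqref{eq:branches}, it suffices to show that there are at most $2m$ odd faces when only the twisted edges with $c(w)=c$ are counted.

Enlarge $\Gamma$ by adding, for each branch $C$ of $c$, all faces in $g^{-1}(C)$ and all dual edges between them. This does not decrease the number of odd faces. The set consisting of $g^{-1}(C)$ and the simple contacts $w$ with $c(w)\in C$ is connected. Contract a spanning tree of it to a \defn{branch vertex}, keeping loops. This changes no face and no parity. Every other vertex is a simple contact with $c(w)=c$, and is adjacent to exactly two branch vertices.

Consider a face incident to at most two branch vertices, and a closed walk along its boundary. A passage through a contact that returns to the same branch vertex uses zero or two twisted edges. A passage from one branch vertex to the other uses one twisted edge if both branches are below $c$, and none otherwise. There is an even number of passages of the second kind, so the face is even. At most $2m$ faces are incident to three or more branch vertices, as required.
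\end{proof}

We are ready to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Compute $g$ by Lemma~\ref{lem:relax}, and then $F$ and $\Gamma$. Assign to each crowded contact one of its colours as its \defn{owner}. By Lemma~\ref{lem:odd} there are at most $n^{6r}$ ways to do this, and we try them all. For each we set up an instance of Lemma~\ref{lem:dp}.

\emph{The graph $M$.} Draw a small circle around each vertex $w$ of $F$. On it put a \defn{corner} in each angle between consecutive edges of $G\cup F$ at $w$, and a \defn{port} on each such edge. Along each side of each edge of $F$, join the corners at its two ends by a curve, and put a port in the middle of this curve. The resulting plane graph $M$ is connected and has maximum degree at most $4$. Its faces are a small disc for each vertex of $F$, a thin strip for each edge of $F$, and a slightly shrunken copy of each face of $F$. The copy of a window $W$ is bounded by a cycle $C_W$ of corners and ports. We call the corners on these cycles \defn{pins}.

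\emph{States.} A state of a vertex $w$ of $F$ specifies a colour $a$ with $w\in V(G_a)$, called the \defn{owner} of $w$. If $a$ is shallow, the state also \defn{selects} some ports around $w$ on edges of $G_a$: exactly one if $w$ is a terminal, and zero or two otherwise. No selected port is on a cycle $C_W$.

A state of a corner is a state of its vertex of $F$. A state of a port lists the states of its two neighbouring corners, which must be equal if they belong to the same vertex of $F$. An edge of $M$ has cost $0$ if the states at its ends are consistent, and $\infty$ otherwise. So a scheme of finite cost gives a state to each vertex of $F$.

The states determine a value $\pi_p$ for each pin $p$. Suppose $p$ is at $w$ and lies in a face $u$ of deep colour $a$. Then $w$ is not a terminal, so it is in both $G_a$ and some $G_{a'}$ with $a'$ shallow. By Lemma~\ref{lem:contacts}(a), $w$ is a contact. Let $\pi_p=1$ if $a$ owns $w$, and $\pi_p=-1$ otherwise. Add $p$ to $\Gamma$, joined to $u$ by an edge with increment $(\rho_{u,w}\xi_u-\xi_p)/2$. Every other pin has value $1$ and is added to $\Gamma$ as an isolated vertex. These additions do not change the parity of any face.

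\emph{The cost of the deep colours.} Let $\Omega$ exceed the total length of $G$. A vector $\xi\in\{\pm1\}^{V(\Gamma)}$ rounds the faces of deep colour, and so determines $E_a$ for each deep $a$. A \defn{violation} is a positive increment on an edge at a simple contact or a pin, or a face by which a colour claims a crowded contact that it does not own. Let
\[
\Psi(\xi)=\sum_{a\text{ deep}}\ell(E_a)+\Omega\cdot(\text{number of violations}).
\]
On sign vectors, $\Psi$ is a constant plus a hinge function on $\Gamma$ with finite hinges. Apply Lemma~\ref{lem:hinge}, with $U$ the set of pins and $\theta=0$. We obtain a subgraph $\Gamma'$ containing the pins, an affine function $\kappa$, and hinges $\psi'_e$ such that, for all pin values $\pi$,
\begin{equation}\label{eq:reduced}
\min_{\xi|_U=\pi}\Psi(\xi)=\kappa(\pi)+\min_{\xi|_U=\pi}\ \sum_{e\in E(\Gamma')}\psi'_e(\delta_e(\xi)).
\end{equation}

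For each window $W$, take the part of $\Gamma'$ in $W$. One at a time, add an edge along $C_W$ between each two consecutive pins, and identify it with the port between them. Whenever a new edge creates a bounded face, choose its signs so that this face is even. Then join different components by further edges inside $C_W$ until the graph is connected. Give all new edges the zero hinge. The resulting graph $\Gamma_W$ is as in Section~\ref{sec:signatures}; choose a pin $p_W$ as its root. By Lemma~\ref{lem:odd}, the graphs $\Gamma_W$ have $b\leq6r$ bounded odd faces in total. We regard all signatures as vectors in $\ZZ^b$, and write $\mathbf{1}_W$ for the indicator vector of the coordinates belonging to $W$.

\emph{The cost of the parts.} Let $N$ be a sufficiently large polynomial in $n$. Charge each term of $\kappa$ to its pin, and the constant term to any corner. Apart from these charges, the parts of finite cost are the following.
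\begin{itemize}
\item Two ports selected for the same shallow colour $a$, with signature $0$. The cost is the length of a shortest \defn{link}: a path in $G_a$ between their two vertices of $F$, starting and ending with their edges, that has no inner vertex on $F$.
\item One or two active ports of a cycle $C_W$, with signature $\sigma$. The cost is that of a cheapest tame wall in $\Gamma_W$ with signature $\sigma$ that crosses $C_W$ once at each of these ports, with the signs given by $\pi$, and nowhere else.
\item A root $p_W$, with signature $\sigma-\pi_{p_W}\mathbf{1}_W$. The cost is that of a cheapest tame sequence of walls in $\Gamma_W$, possibly empty, that avoids $C_W$ and has total signature $\sigma$.
\item Any other single corner, or a single port that is neither selected nor active, with signature $0$ and cost $0$.
\end{itemize}
All these costs can be computed in time $n^{\OO(r)}$.

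\emph{A scheme of cost $L<\Omega$ gives a linkage of length at most $L$.} Since the signatures sum to zero, the walls in each window fit the pin values. By Lemma~\ref{lem:walls} and \eqref{eq:reduced}, we can compute $\xi$ extending $\pi$ such that $\Psi(\xi)$ plus the total length of the links is at most $L$. In particular there is no violation. For each deep $a$, choose a path $P_a$ from $s_a$ to $t_a$ in $E_a$. For each shallow $a$, the only vertices at which an odd number of links of colour $a$ end are $s_a$ and $t_a$. So these links contain a path $P_a$ between them. The paths have total length at most $L$, and $P_a\subseteq G_a$ for every $a$.

By Lemma~\ref{lem:contacts}(a), two of the paths can meet only at a contact $w$ that has both their colours. By Lemma~\ref{lem:contacts}(b), a deep path uses $w$ only if its colour claims $w$. If $w$ is not on $F$, then both colours are deep and two claims would give a violation. If $w$ is on $F$, then only its owner can use it. For shallow colours this follows from the definition of links, and for deep colours from the absence of violations at pins. Hence the paths are disjoint.

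\emph{A shortest linkage gives an $\OO(r)$-narrow scheme of no greater cost.} Suppose there is a linkage. By Lemma~\ref{lem:relax} and \eqref{eq:equiv}, some rounding $f$ of $g$ is a labelling whose sets $P_a=E_a(f)$ form a shortest linkage. Let each claimed contact be owned by the colour that claims it, which is unique by Lemma~\ref{lem:contacts}(c). Choose all other owners arbitrarily. This includes one of the assignments to crowded contacts that we try. By Lemma~\ref{lem:contacts}, every vertex of $F$ on $P_a$ is owned by $a$.

Cut each shallow $P_a$ into links at the vertices of $F$, and select and pair the corresponding ports. The deep part of $f$ gives a vector $\xi$ that extends $\pi$ and has no violation. By \eqref{eq:reduced} and Lemma~\ref{lem:walls}, there are families of disjoint walls fitting $\pi$, crossing each edge at most once, whose cost plus $\kappa(\pi)$ is at most the total length of the deep paths. The links and walls define a scheme whose cost is at most the length of the linkage. As each edge is crossed at most once, the norms of its signatures sum to at most $N$.

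Draw each pair of $\mu$ along its link or wall. This is a plane drawing of $M+\mu$, in which the walls stay inside the windows. Each vertex of $M$ is on the boundary of a small disc or a strip. So a curve from it reaches either side of some edge of $F$ while meeting the drawing in $\OO(1)$ points. Continue along the curve from Lemma~\ref{lem:depth}, which avoids the windows. Each crossing of an edge of $Z$ meets the drawing in at most three points: two sides of a strip and one link. Hence every vertex is joined to the outer face by a curve meeting $M+\mu$ in $\OO(r)$ points, and $M+\mu$ has treewidth $\OO(r)$.

To finish, apply Lemma~\ref{lem:dp} with $q=\OO(r)$ for each assignment of owners to the crowded contacts, and keep the cheapest scheme found. If its cost is less than $\Omega$, then it gives a shortest linkage. Otherwise there is no linkage. The total running time is $n^{\OO(r)}$.
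\end{proof}

\section{Open Problems}\label{sec:open}

The exponent in Theorem~\ref{thm:alg} grows with $r$. Can the one-face problem be solved in time $h(r)\,n^{\OO(1)}$, for some function $h$, on patterns that do not contain the $r$-flower? In terms of $k$, the known running times for unit lengths are now $4^kn^{\OO(1)}$ and $n^{\OO(\sqrt{k})}$. Is $2^{o(k)}n^{\OO(1)}$ possible?

Theorem~\ref{thm:hard} extends to digraphs by replacing each edge with two opposite arcs. Our proof of Theorem~\ref{thm:alg} does not, since passing to centres in Lemma~\ref{lem:relax} may move a path onto arcs that point the wrong way. Does Corollary~\ref{cor:dichotomy} hold for plane digraphs?

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{Bodlaender98} H.~L. Bodlaender. A partial $k$-arboretum of graphs with bounded treewidth. \emph{Theoret. Comput. Sci.} 209, 1998.

\bibitem{BNZ15} G. Borradaile, A. Nayyeri and F. Zafarani. Towards single face shortest vertex-disjoint paths in undirected planar graphs. \emph{Proc. ESA}, 2015. arXiv:1507.05980.

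\bibitem{CD25} S. Chakraborty and S. Datta. A parallel algorithm for the odd two-face shortest $k$-disjoint path problem. 2025. arXiv:2503.16336.

\bibitem{CS11} \'E. Colin de Verdi\`ere and A. Schrijver. Shortest vertex-disjoint two-face paths in planar graphs. \emph{ACM Trans. Algorithms} 7(2), 2011. arXiv:0802.2845.

\bibitem{CFHJW20} M. Conforti, S. Fiorini, T. Huynh, G. Joret and S. Weltge. The stable set problem in graphs with bounded genus and bounded odd cycle packing number. \emph{Proc. SODA}, 2020.

\bibitem{DIKM18} S. Datta, S. Iyer, R. Kulkarni and A. Mukherjee. Shortest $k$-disjoint paths via determinants. \emph{Proc. FSTTCS}, 2018. arXiv:1802.01338.

\bibitem{FJWY21} S. Fiorini, G. Joret, S. Weltge and Y. Yuditsky. Integer programs with bounded subdeterminants and two nonzeros per row. \emph{Proc. FOCS}, 2021.

\bibitem{GISW24} A. Gir\~ao, F. Illingworth, A. Scott and D.~R. Wood. Non-homotopic drawings of multigraphs. 2024. arXiv:2401.10615.

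\bibitem{HHS84} P.~L. Hammer, P. Hansen and B. Simeone. Roof duality, complementation and persistency in quadratic 0--1 optimization. \emph{Math. Program.} 28, 1984.

\bibitem{Hirai15} H. Hirai. L-extendable functions and a proximity scaling algorithm for minimum cost multiflow problem. \emph{Discrete Optim.} 18, 2015.

\bibitem{HP02} H. van der Holst and J.~C. de Pina. Length-bounded disjoint paths in planar graphs. \emph{Discrete Appl. Math.} 120, 2002.

\bibitem{KM14} P.~N. Klein and D. Marx. A subexponential parameterized algorithm for Subset TSP on planar graphs. \emph{Proc. SODA}, 2014.

\bibitem{KS10} Y. Kobayashi and C. Sommer. On shortest disjoint paths in planar graphs. \emph{Discrete Optim.} 7, 2010.

\bibitem{KT22} Y. Kobayashi and T. Terao. One-face shortest disjoint paths with a deviation terminal. \emph{Proc. ISAAC}, 2022.

\bibitem{Mohar01} B. Mohar. Face covers and the genus problem for apex graphs. \emph{J. Combin. Theory Ser. B} 82, 2001.

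\bibitem{NT75} G.~L. Nemhauser and L.~E. Trotter. Vertex packings: structural properties and algorithms. \emph{Math. Program.} 8, 1975.

\bibitem{RS86} N. Robertson and P.~D. Seymour. Graph minors. VI. Disjoint paths across a disc. \emph{J. Combin. Theory Ser. B} 41, 1986.

\bibitem{Schrijver94} A. Schrijver. Finding $k$ disjoint paths in a directed planar graph. \emph{SIAM J. Comput.} 23, 1994.

\bibitem{Schwarzler09} W. Schw\"arzler. On the complexity of the planar edge-disjoint paths problem with terminals on the outer boundary. \emph{Combinatorica} 29, 2009.

\end{thebibliography}

\end{document}
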